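\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}

\newcommand{\rarrow}{\longrightarrow}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}
\newcommand{\Modl}{{\operatorname{\mathsf{--Mod}}}}
\newcommand{\Qcoh}{{\operatorname{\mathsf{--Qcoh}}}}
\newcommand{\Qcohr}{{\operatorname{\mathsf{Qcoh--}}}}
\newcommand{\Coh}{{\operatorname{\mathsf{--Coh}}}}
\newcommand{\Cohr}{{\operatorname{\mathsf{Coh--}}}}
\newcommand{\Ctrh}{{\operatorname{\mathsf{--Ctrh}}}}
\newcommand{\sD}{\mathsf D}
\newcommand{\sE}{\mathsf E}
\newcommand{\sL}{\mathsf L}
\newcommand{\co}{\mathsf{co}}
\newcommand{\ctr}{\mathsf{ctr}}
\newcommand{\abs}{\mathsf{abs}}
\newcommand{\bb}{\mathsf b}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
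\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\gP}{\mathfrak P}
\newcommand{\ga}{\mathfrak a}
\newcommand{\gb}{\mathfrak b}
\newcommand{\gh}{\mathfrak h}
\newcommand{\bU}{\mathbf U}
\newcommand{\tX}{\widetilde X}
\newcommand{\tS}{\widetilde S}
\newcommand{\DR}{\mathrm{DR}}

\newcommand{\Section}[1]{\bigskip\section{#1}\medskip}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[$\cD$-$\Omega$ duality for singular varieties and de~Rham--Witt]
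{$\cD$-$\Omega$ duality for singular varieties\\
and for the de~Rham--Witt complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 Let $X$ be a closed subvariety, with arbitrary singularities, of
a smooth variety over a field of characteristic zero.
 We construct a coherent sheaf of commutative DG-algebras $\cB$ on
a finite-order thickening of $X$ which satisfies the Poincar\'e lemma
and is Koszul dual to the $\cD$-modules on~$X$.
 Both the coderived category of quasi-coherent DG-modules and
the contraderived category of contraherent DG-modules over $\cB$ are
equivalent to the unbounded derived category of $\cD$-modules on~$X$.
 For the algebra of K\"ahler forms on $X$, we show that the duality in
the formulation of Beilinson and Drinfeld holds exactly when
the Poincar\'e lemma does.
 In characteristic~$p$, we prove that the relative de~Rham--Witt
DG-algebra of a smooth scheme is Koszul dual to the crystalline
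differential operators on any smooth lifting over the truncated Witt
vectors.
 This holds globally for odd~$p$ and locally for $p=2$, and involves no
nilpotence condition on the modules.
 Both dualities are deduced from an invariance theorem for derived
categories of the second kind.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}
\medskip

 The idea of replacing a $\cD$-module by its de~Rham complex has a long
history.
 Herrera and Lieberman~\cite{HL} studied complexes of first-order
differential operators, that is, DG-modules over the de~Rham algebra.
 M.~Saito~\cite{MS} and Kapranov~\cite{Kap} compared categories of
differential complexes with derived categories of $\cD$-modules.
 Beilinson and Drinfeld~\cite[Section~7.2]{BD} treated unbounded
DG-modules, inverting the morphisms that become quasi-isomorphisms
after tensoring with~$\cD$.
 Positselski~\cite[Appendix~B]{Pkoszul} described this localization
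without reference to $\cD$, as the \emph{coderived category}.
 In~\cite{PD} he added the \emph{contraderived category} of contraherent
cosheaves to the picture, and proved the resulting
\emph{$\cD$-$\Omega$ duality} on the co and contra sides for smooth
morphisms of quasi-compact semi-separated schemes.

 In these theorems the DG-algebra is the exterior algebra of a vector
bundle, and the proofs rest on its Koszul complex.
 De~Rham theory has two other classical settings, where no such
exterior algebra is available.
 One is that of \emph{singular varieties} in characteristic zero.
 The other is \emph{crystalline cohomology}, where differential forms
are replaced by the de~Rham--Witt complex.
 In this paper we establish $\cD$-$\Omega$ duality in both.

 Let $X$ be a closed subscheme of a smooth variety $Y$ over a field of
characteristic zero.
 The $\cD$ side is well understood.
 Following Kashiwara, the derived category of $\cD$-modules on $X$ is
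the category $\sD_X(\Qcohr\cD_Y)$ of complexes of quasi-coherent right
$\cD_Y$-modules that are acyclic outside~$X$.
 It is the category of crystals on~$X$ \cite{GR}.
 For affine $X$ it is also the derived category of a DG-ring of derived
differential operators~\cite{Yang,JMMPQ}.

 The $\Omega$ side is where the difficulty lies.
 K\"ahler forms fail the Poincar\'e lemma~\cite{Rei}, and so do the other
standard coherent sheaves of forms (see~\cite{Jor}).
 The usual remedies give up finiteness or strictness.
 One completes $\Omega_Y$ along~$X$ \cite{Har}, or uses the completed
derived de~Rham complex~\cite{Bh}, or passes to the Du~Bois
complex~\cite{DB}, which is an object of a filtered derived category.

 Our first main result is that neither sacrifice is necessary.
 For every $X$ we construct a quotient DG-algebra $\cB$ of $\Omega_Y$
that is \emph{coherent} and supported on $X$, satisfies the Poincar\'e
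lemma, and fits into a diagram of triangulated equivalences
\begin{equation} \label{introd-singular}
\begin{gathered}
 \xymatrix{
  \sD_X(\Qcohr\cD_Y) \ar@{=}[r] \ar@{=}[d] & \sD^\co(\cB\Qcoh) \\
  \sD_X(\cD_Y\Ctrh) \ar@{=}[r] & \sD^\ctr(\cB\Ctrh)
 }
\end{gathered}
\end{equation}
 The upper line restricts to an equivalence between the bounded derived
category of coherent $\cD$-modules on $X$ and the absolute derived
category of coherent DG-modules over~$\cB$.
 See Theorem~\ref{singular-duality}.
 There is no hypothesis on the singularities, and the categories in
the right column depend only on the sheaf of DG-rings~$\cB$.

 We also determine when K\"ahler forms suffice.
 Over an algebraically closed field of characteristic zero,
the Beilinson--Drinfeld localization of the category of DG-modules
over $\Omega_X$ gives the $\cD$-modules on $X$ \emph{if and only if}
the formal Poincar\'e lemma holds at every closed point of~$X$.
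 This is Theorem~\ref{kaehler-theorem}.

 Now let $X$ be smooth over a Noetherian $F$-finite ring $R$ in which
a prime $p$ is nilpotent, and let $W_n\Omega_{X/R}$ be the de~Rham--Witt
DG-algebra of Illusie and Langer--Zink~\cite{Ill,LZ}.
 Let $\tX$ be a smooth lifting of $X$ over $W_n(R)$, and let
$\cD_{\tX}$ be its sheaf of crystalline differential operators
(the arithmetic differential operators of level zero of~\cite{Ber}).
 For odd~$p$, our second main result provides triangulated equivalences
\begin{align}
 \sD^\co(W_n\Omega_{X/R}\Qcoh) &\simeq \sD^\co(\Qcohr\cD_{\tX}),
 \label{introd-witt-co} \\
 \sD^\ctr(W_n\Omega_{X/R}\Ctrh) &\simeq \sD^\ctr(\cD_{\tX}\Ctrh),
 \label{introd-witt-contra} \\
 \sD^\abs(W_n\Omega_{X/R}\Coh) &\simeq \sD^\bb(\Cohr\cD_{\tX}).
 \label{introd-witt-coh}
\end{align}
 See Theorem~\ref{witt-duality}.
 The left-hand sides are defined whether or not $X$ lifts.
 So the de~Rham--Witt complex determines the whole derived category of
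arithmetic $\cD$-modules of level zero modulo a given truncation, and
not only crystalline cohomology.

 The closest earlier results are the comparison theorems for cohomology
with coefficients in a crystal~\cite{Et,LZ}, and Bloch's
theorem~\cite{Bl} on quasi-nilpotent de~Rham--Witt connections over
a perfect field.
 Dodd~\cite{Dodd}, also over a perfect field, has given a lifting-free
description on the $\cD$ side, by ``accessible'' modules over rings of
Witt differential operators.
 His paper contains a version of the bimodule of our
Section~\ref{bimodule-subsecn}, and a generalization of Bloch's theorem
that overlaps with our Corollary~\ref{bloch-cor}.
 We know of no earlier identification of a category of all DG-modules
over the de~Rham--Witt complex.

 The two dualities have a common mechanism.
 A quasi-isomorphism of DG-rings need not preserve coderived or
contraderived categories.
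 We show that a nilpotently filtered morphism does preserve them if
the cones of its graded pieces are absolutely acyclic \emph{as
bimodules}.
 Two classical acyclicity statements turn out to hold in this stronger,
linear sense.
 One concerns logarithmic forms with a prescribed order of vanishing
along a divisor, and the other the fractional part of the de~Rham--Witt
complex.

 The paper is organized as follows.
 Section~\ref{prelim-secn} collects background, including the smooth
duality of~\cite{PD}, which we use as an input.
 The invariance theorem is proved in Section~\ref{invariance-secn}.
 The DG-algebra $\cB$ is constructed in Section~\ref{algebra-secn}, and
the duality for it is proved in Section~\ref{singular-secn}.
 K\"ahler forms are the subject of Section~\ref{kaehler-secn}.
 Section~\ref{witt-secn}, on the de~Rham--Witt complex, depends only on
the first two sections.

 Let us point out the limits of these results.
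 The variety $X$ in~\eqref{introd-singular} has to embed into a smooth
one, as any quasi-projective variety does.
 The DG-algebra $\cB$ depends on choices, although its coderived and
contraderived categories do not.
 For $p=2$, we prove (\ref{introd-witt-co}--\ref{introd-witt-coh})
under an additional hypothesis on $\tX$, which always holds when $X$
is affine.

\Section{Preliminaries} \label{prelim-secn}

 The material of this section is taken from~\cite{Pkoszul,EP,PD}, or
follows quickly from these sources.

\subsection{Derived categories of the second kind}
 DG-modules are left modules unless stated otherwise.
 Over a graded commutative DG-ring we identify left modules, right
modules, and symmetric bimodules.
 A DG-module is \emph{graded-injective}, \emph{graded-projective}, or
\emph{graded-flat} if its underlying graded module has the respective
property.

 A DG-module is \emph{absolutely acyclic} if it lies in the thick
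subcategory of the homotopy category generated by the totalizations of
short exact sequences.
 Allowing infinite direct sums, or infinite products, one obtains
the \emph{coacyclic}, or the \emph{contraacyclic}, DG-modules.
 The Verdier quotients by these three classes are denoted by $\sD^\abs$,
$\sD^\co$, and~$\sD^\ctr$.

 A DG-module having a finite filtration with contractible successive
quotients is absolutely acyclic.
 Exact DG-functors, covariant or contravariant, preserve absolute
acyclicity.
 The telescope sequence shows that the union of a chain
$0=M_0\subset M_1\subset\dotsb$ with coacyclic quotients $M_{n+1}/M_n$
is coacyclic.
 Dually, the limit of a tower of surjections
$\dotsb\to M_1\to M_0=0$ with contraacyclic kernels is
contraacyclic~\cite[Section~11.3]{PD}.

 We call a DG-ring $A$ \emph{admissible} if it is nonnegatively graded,
graded commutative, and finitely generated as a module over $A^0$, and
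the ring $A^0$ is Noetherian of finite Krull dimension.

\begin{lem} \label{resolutions-lemma}
 Let $f\colon A\rarrow B$ be a morphism of admissible DG-rings and $f_*$
the restriction of scalars. \par
\textup{(a)} The category\/ $\sD^\co(A\Modl)$ is equivalent to
the homotopy category of graded-injective DG-modules.
 On coderived categories, $f_*$ has a right adjoint~$f^!$, given on
graded-injective DG-modules by\/ $\Hom_A(B,{-})$. \par
\textup{(b)} The category\/ $\sD^\ctr(A\Modl)$ is equivalent to
the homotopy category of graded-projective DG-modules.
 On contraderived categories, $f_*$ has a left adjoint~$f^*$, given on
graded-flat DG-modules by $B\ot_A{-}$.
\end{lem}

\begin{proof}
 The equivalences are proved in~\cite[Sections~3.5, 3.7, 3.8]{Pkoszul},
and they give the adjoint functors.
 In~(a) the hypothesis is that direct sums of injective graded modules
are injective, which holds by Noetherianity.
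 In~(b) it is that products of projective graded modules have finite
projective dimension.
 Such products are flat.
 Flat $A^0$-modules have projective dimension at most $\dim A^0$
\cite[Corollaire~II.3.2.7]{RG}, and a flat graded module that is
projective modulo the nilpotent ideal $A^{>0}$ is projective.
 So the same bound holds for flat graded $A$-modules.
 It also follows that a graded-flat DG-module has a finite resolution by
graded-projective ones.
 This resolution stays exact under $B\ot_A{-}$, whence the last
assertion.
\end{proof}

\subsection{Sheaves and cosheaves} \label{sheaves-subsecn}
 Let $Z$ be a separated Noetherian scheme.
 We consider sheaves of DG-rings $\cA$ on $Z$ of two kinds: those whose
underlying graded sheaf is a coherent $\cO_Z$-algebra, and sheaves of
crystalline differential operators.
 Both are quasi-coherent DG-quasi-algebras in the sense
of~\cite[Section~6.3]{PD}.

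 Recall that a \emph{contraherent cosheaf} $\gP$ assigns to each affine
open $U$ an $\cO(U)$-module $\gP[U]$, in such a way that
$\gP[U']=\Hom_{\cO(U)}(\cO(U'),\gP[U])$ for affine $U'\subset U$.
 The module $\gP[U]$ must be \emph{contraadjusted}, that is,
$\Ext^1_{\cO(U)}(\cO(U)[g^{-1}],\gP[U])=0$ for all $g\in\cO(U)$.
 We write $\cA\Qcoh$, $\cA\Coh$, and $\cA\Ctrh$ for the quasi-coherent,
coherent, and contraherent DG-modules, and put $\cA$ on the other side
for right modules.

 For affine $Z$, contraherent DG-modules are the DG-modules over
$\cA(Z)$ with contraadjusted components.
 Injective modules are contraadjusted, and so are all quotients of
contraadjusted modules.
 By the finite coresolution theorem of~\cite[Section~7.5]{PD}, it follows
that $\sD^\ctr(\cA\Ctrh)\simeq\sD^\ctr(\cA(Z)\Modl)$ in this case.

 For the immersion $j\colon U\rarrow Z$ of an affine open subscheme, we
have the adjoint pair $(j^*,j_*)$ of inverse and direct image of
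sheaves, and the adjoint pair $(j_!,j^!)$ of direct and inverse image of
cosheaves.
 All four functors are exact.
 The first two preserve direct sums and the last two preserve products,
so the adjunctions descend to the coderived and contraderived
categories, respectively.
 Fix a finite affine open covering of $Z$, and let $\bU$ be the set of
intersections of its nonempty subfamilies.
 By the \v Cech (co)resolutions~\cite[Section~3.7]{PD}, every $\cN$ lies
in the triangulated subcategory generated by the objects $j_*j^*\cN$
with $U\in\bU$, and every $\gP$ lies in the one generated by
the objects $j_!j^!\gP$.

 Now let $\cB$ and $\cA$ be sheaves of DG-rings as above, on two schemes
with the same underlying reduced scheme.
 Let $\cE$ be a sheaf of DG-bimodules over $\cB$ and $\cA$ that is
quasi-coherent over $\cB$, with $\cE(U)$ graded-projective over $\cB(U)$
for affine~$U$.
 For a right DG-module $\cN$ and a left DG-module $\gP$ over $\cB$, put
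\begin{equation} \label{Phi-Psi}
 \Phi(\cN)(U)=\cN(U)\ot_{\cB(U)}\cE(U), \qquad
 \Psi(\gP)[U]=\Hom_{\cB(U)}(\cE(U),\gP[U]).
\end{equation}
 Assume that $\Phi$ preserves quasi-coherence and $\Psi$ preserves
contraherence.
 An example is the restriction of scalars along a morphism
$\cA\rarrow\cB$, where $\cE=\cB$.

\begin{lem} \label{locality-lemma}
\textup{(a)} If\/ $\Phi$ is fully faithful on the coderived categories
over every $U\in\bU$, then it is fully faithful over~$Z$.
 In this case an object lies in its essential image if and only if its
restrictions to all $U\in\bU$ do. \par
\textup{(b)} The same holds for\/ $\Psi$ and the contraderived
categories.
\end{lem}

\begin{proof}
 By~\eqref{Phi-Psi}, the functor $\Phi$ is exact, preserves direct sums,
and commutes with $j^*$, $j_*$, and their adjunction morphisms.
 So the map $\Hom(\cN,j_*\cN')\rarrow\Hom(\Phi\cN,\Phi j_*\cN')$ is
identified with the bijection
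$\Hom(j^*\cN,\cN')\rarrow\Hom(\Phi j^*\cN,\Phi\cN')$.
 The objects $j_*\cN'$ generate the triangulated category, so $\Phi$ is
fully faithful.
 Its essential image is then a triangulated subcategory, and contains
$\cM$ as soon as it contains all $j_*j^*\cM$.
 Part~(b) is dual-analogous, with morphisms out of $j_!\gP'$ in place of
morphisms into $j_*\cN'$.
\end{proof}

\subsection{Duality in the smooth case}
 Let $Z$ be separated, smooth, and of finite type over a Noetherian
ring~$\Lambda$.
 Denote by $\Omega$, $\cT$, and $\cD$ the de~Rham algebra, the tangent
sheaf, and the sheaf of crystalline differential operators of $Z$
over~$\Lambda$.
 The de~Rham complex $\cE=\Omega\ot_\cO\cD$ of the left module $\cD$ is
a DG-bimodule over $\Omega$ and~$\cD$.
 For this bimodule $\Phi(\cN)=\cN\ot_\cO\cD$.

\begin{thm}[Positselski] \label{smooth-duality}
 The functors\/ $\Phi$ and\/ $\Psi$ induce triangulated equivalences
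$$
 \sD^\co(\Omega\Qcoh)\simeq\sD^\co(\Qcohr\cD), \qquad
 \sD^\ctr(\Omega\Ctrh)\simeq\sD^\ctr(\cD\Ctrh).
$$
 The functor inverse to\/ $\Phi$ is
$\cM\longmapsto\cM\ot_\cO\bigwedge^*\cT$.
 If\/ $\Lambda$ is a field, then the right-hand sides are
the conventional derived categories.
\end{thm}

\begin{proof}
 This is~\cite[Sections~13.5--13.6 and~15.11]{PD}, except that
the right-hand sides there are the quotients by the complexes that are
coacyclic, or contraacyclic, over~$\cO$.
 The two versions agree.
 Indeed, the adjunction morphism of \emph{loc.\ cit.}\ is a functorial
finite resolution of any right $\cD$-module $\cM$ by the induced modules
$\cM\ot_\cO\bigwedge^i\cT\ot_\cO\cD$.
 Induction is exact and preserves direct sums.
 So a complex of $\cD$-modules that is coacyclic over $\cO$ is coacyclic
over~$\cD$.
 For cosheaves one uses the finite coresolution by coinduced modules.
\end{proof}

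 For a coherent sheaf of DG-algebras $\cB$, the functor
$\sD^\abs(\cB\Coh)\rarrow\sD^\co(\cB\Qcoh)$ is fully
faithful~\cite[Proposition~1.5]{EP}.
 So is $\sD^\bb(\Cohr\cD)\rarrow\sD^\co(\Qcohr\cD)$, as in any locally
Noetherian category~\cite[Section~2]{Kra}.

\begin{lem} \label{coherent-lemma}
 Every coherent right $\cD$-module $\cM$ is isomorphic in\/
$\sD^\co(\Qcohr\cD)$ to\/ $\Phi(\cN)$ for some coherent DG-submodule
$\cN\subset\cM\ot_\cO\bigwedge^*\cT$.
\end{lem}

\begin{proof}
 Choose a good filtration $F$ on $\cM$, and put
$\cN_m=\bigoplus_iF_{m-i}\cM\ot_\cO\bigwedge^i\cT$.
 These are coherent DG-submodules, and $\Omega^{>0}$ acts by zero on
$\cN_m/\cN_{m-1}$.
 This quotient is a homogeneous component of the Koszul complex of
the finitely generated $\operatorname{Sym}\cT$-module $\gr^F\cM$.
 For large~$m$ it is therefore a bounded acyclic complex of coherent
sheaves.
 Hence the inclusion of $\cN_m$ has a coacyclic cokernel for large~$m$.
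\end{proof}

\Section{Nilpotent Invariance} \label{invariance-secn}

 The next theorem is a version over a base DG-ring of the invariance of
coderived and contraderived categories under filtered quasi-isomorphisms
of coalgebras~\cite[Section~4.8]{Pkoszul}.
 The proof follows the method of successive gauge transformations of
Goldman and Millson~\cite{GM}.
 Neither commutativity nor finiteness is assumed.

\begin{thm} \label{invariance-theorem}
 Let $A$ and $B$ be DG-rings with finite multiplicative filtrations
$A=F^0A\supset F^1A\supset\dotsb$ and $B=F^0B\supset F^1B\supset\dotsb$
by two-sided DG-ideals, and let $f\colon A\rarrow B$ be a filtered
morphism.
 Assume that\/ $\gr^0f$ is an isomorphism, and put $C=\gr^0A=\gr^0B$.
 Assume further that the cone of\/ $\gr^if$ is an absolutely acyclic
DG-bimodule over $C$ for every $i\ge1$.  Then \par
\textup{(a)} the DG-functor $B\ot_A{-}$ on graded-projective DG-modules
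induces quasi-isomorphisms of the complexes of morphisms, and every
graded-projective DG-module over $B$ is isomorphic (not merely homotopy
equivalent) to an object in its image; \par
\textup{(b)} the same holds for the DG-functor\/ $\Hom_A(B,{-})$ on
graded-injective DG-modules.
\end{thm}

\begin{proof}
 We prove both parts together.
 The cone of~$f$ is an absolutely acyclic DG-bimodule over~$A$.
 The map of complexes of morphisms is obtained by applying to~$f$
the functor $M\longmapsto\Hom_A(P',\,M\ot_AP'')$ in~(a), and the functor
$M\longmapsto\Hom_A(\Hom_A(M,P'),P'')$ in~(b).
 Here $P'$ and $P''$ are graded-projective in~(a) and graded-injective
in~(b).
 Both are exact DG-functors of the bimodule $M$, so the map is
a quasi-isomorphism.

 Now let $(Q,\partial)$ be a graded-projective, respectively
graded-injective, DG-module over~$B$.
 Let $Q_0$ be the DG-module $C\ot_BQ$, respectively $\Hom_B(C,Q)$,
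over~$C$.

 \emph{Lifting the graded module.}
 In~(a), by lifting idempotents modulo a nilpotent ideal, we find
a projective graded $A$-module $P$ with $C\ot_AP=Q_0$.
 The projective graded modules $B\ot_AP$ and $Q$ have the same reduction
modulo the nilpotent ideal $F^1B$, so the identity of $Q_0$ lifts to
an isomorphism between them.

 In~(b), let $P$ be the injective envelope of the graded
$A$-module~$Q_0$.
 The $C$-module $\Hom_A(C,P)$ is an essential extension of the injective
$C$-module $Q_0$, hence equal to it.
 As $F^1B$ is nilpotent, its annihilator is an essential submodule of any
graded $B$-module.
 So both $\Hom_A(B,P)$ and $Q$ are injective envelopes of $Q_0$
over~$B$, and the identity of $Q_0$ extends to an isomorphism between
them.

 In both cases we use the isomorphism to identify the two graded modules.
 An odd derivation $\delta$ of $P$, of degree~$1$ and compatible
with~$d_A$, then induces such a derivation $f(\delta)$ of~$Q$.
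 Derivations of $P$ exist, since they exist on free and cofree graded
modules and pass to direct summands.
 Any $C$-linear endomorphism of $Q_0$ comes from an endomorphism of~$P$.
 Hence we can choose $\delta$ to induce the given differential on~$Q_0$.

 \emph{The endomorphism rings.}
 For a DG-bimodule $M$ over $A$, put $\sE(M)=\Hom_A(P,\,M\ot_AP)$
in~(a), and $\sE(M)=\Hom_A(\Hom_A(M,P),P)$ in~(b).
 This is an exact covariant functor to graded abelian groups, and
$$
 \sE(A)=\End_A(P), \qquad \sE(B)=\End_B(Q), \qquad \sE(C)=\End_C(Q_0).
$$
 The subgroup $\sE(F^iA)$ consists of the endomorphisms with image in
$F^iA\cdot P$ in~(a), and of those vanishing on the annihilator of
$F^iA$ in~(b).
 So these subgroups form a finite multiplicative filtration of $\sE(A)$,
with the quotients $\sE(\gr^iA)$; and likewise for~$B$.
 We denote the ring homomorphism $\sE(f)$ by $f$ again.
 Then $f(\delta+a)=f(\delta)+f(a)$ and $f(\delta)^2=f(\delta^2)$.

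 The derivation $\delta$ and the differential of $M$ define, by
the Leibniz rule, an operator $d$ on $\sE(M)$ that is natural in~$M$.
 On $\sE(A)$ and $\sE(B)$ it is the graded commutator with $\delta$ and
with $f(\delta)$.
 For bimodules $M$ over $C$, the pair $(\sE(M),d)$ is a complex depending
only on $M$ and the DG-module $Q_0$, and it is an exact DG-functor
of~$M$.
 By our assumption,
\begin{equation} \label{E-quasi-isomorphism}
 \sE(\gr^iA)\rarrow\sE(\gr^iB)
 \quad\text{is a quasi-isomorphism for all $i\ge1$.}
\end{equation}

 \emph{Successive approximation.}
 Suppose that, for some $i\ge1$,
\begin{equation} \label{approximation}
 \rho=\delta^2\in\sE(F^iA) \quad\text{and}\quad
 \theta=\partial-f(\delta)\in\sE(F^iB).
\end{equation}
 This holds for $i=1$ by the choice of~$\delta$.
 We have $[\delta,\rho]=0$ and
$0=\partial^2=f(\rho)+[f(\delta),\theta]+\theta^2$.
 So, modulo $F^{i+1}$, we get $d\rho\equiv0$ and
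$f(\rho)+d\theta\equiv0$.
 Thus $(\rho,\theta)$ is a cocycle in the cone
of~\eqref{E-quasi-isomorphism}.
 Hence there exist $a\in\sE(F^iA)$ of degree~$1$ and $g\in\sE(F^iB)$ of
degree~$0$ such that $\rho+da\equiv0$ and $\theta-f(a)\equiv dg$.
 Put
$$
 \delta'=\delta+a, \qquad \partial'=(1+g)\,\partial\,(1+g)^{-1}.
$$
 Then $\delta'{}^2\equiv\rho+da\equiv0$ and
$\partial'-f(\delta')\equiv\theta-dg-f(a)\equiv0$ modulo~$F^{i+1}$.
 So~\eqref{approximation} holds for $\delta'$, $\partial'$, and $i+1$.
 Moreover, $(Q,\partial')\simeq(Q,\partial)$, and the differential of
$Q_0$ is unchanged.
 After finitely many steps we have $\delta^2=0$ and
$\partial=f(\delta)$.
\end{proof}

\begin{cor} \label{invariance-cor}
 If the DG-rings in Theorem~\ref{invariance-theorem} are admissible,
then the restriction of scalars induces equivalences\/
$\sD^\co(B\Modl)\simeq\sD^\co(A\Modl)$ and\/
$\sD^\ctr(B\Modl)\simeq\sD^\ctr(A\Modl)$.
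\end{cor}

\begin{proof}
 By the theorem, the adjoint functors of Lemma~\ref{resolutions-lemma}
are equivalences.
\end{proof}

\Section{Coherent De~Rham Algebras} \label{algebra-secn}

 Throughout Sections~\ref{algebra-secn}--\ref{kaehler-secn}, $k$~is
a field of characteristic zero, $Y$ is a smooth irreducible separated
variety over~$k$, and $X\subsetneq Y$ is a closed subscheme with
the ideal sheaf~$\cI$.

\subsection{Logarithmic forms with zeros}
 Let $E$ be a divisor with simple normal crossings on a smooth
variety~$Y'$.
 For an effective divisor $D$ whose support is the whole of $E$, put
$\cL_D=\Omega_{Y'}(\log E)(-D)$.
 This is a DG-ideal in $\Omega_{Y'}$, and
$\cL_D\cdot\cL_{D'}\subset\cL_{D+D'}$.

 The acyclicity of the complex in the next lemma is
classical (see~\cite[Section~2]{EV}).
 What matters for us is that the homotopy is global and linear.

\begin{lem} \label{layer-lemma}
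 For every irreducible component $E_1$ of $E$, the DG-module
$\cL_D/\cL_{D+E_1}$ over\/ $\Omega_{Y'}$ is contractible.
\end{lem}

\begin{proof}
 Let $m\ge1$ be the multiplicity of $E_1$ in~$D$.
 Near a point of $E_1$, choose \'etale coordinates in which $E$ is
$x_1\dotsm x_s=0$ and $E_1$ is $x_1=0$.
 Put $v=x_1\,\partial/\partial x_1$.
 The contraction $\iota_v$ preserves $\cL_D$ and $\cL_{D+E_1}$.
 Another choice of coordinates changes $v$ by $x_1$ times a logarithmic
vector field, and so changes $\iota_v$ by a map
$\cL_D\rarrow\cL_{D+E_1}$.
 Hence $\iota_v$ is globally defined on the quotient.

 For a regular form $\alpha$ we have $\iota_v\alpha\in x_1\Omega_{Y'}$.
 By the Leibniz rule, $\iota_v$ is therefore $\Omega_{Y'}$-linear on
the quotient.
 Finally, $d\iota_v+\iota_vd$ is the Lie derivative along~$v$.
 It kills the forms $dx_i/x_i$ for $i\le s$ and $dx_i$ for $i>s$,
multiplies the monomial equation of $D$ by~$m$, and maps $\cO_{Y'}$ into
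$x_1\cO_{Y'}$.
 So it acts on the quotient as multiplication by~$m$, and
$m^{-1}\iota_v$ is a contracting homotopy.
\end{proof}

\subsection{The construction}
 The point of the construction is that direct images preserve
contractibility, and that Serre vanishing makes them exact on
the relevant sequences.

\begin{prop} \label{ideals-prop}
 There are coherent DG-ideals\/
$\Omega_Y=\cK_0\supset\cK_1\supset\cK_2\supset\dotsb$ such that
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item $\cK_m\cdot\cK_n\subset\cK_{m+n}$;
\item every $\cK_n$ contains some $\cI^a\Omega_Y$, and every
$\cI^a\Omega_Y$ contains some~$\cK_n$;
\item for $n\ge1$, the DG-module $\cK_n/\cK_{n+1}$ has a finite
filtration by coherent DG-submodules with contractible successive
quotients.
\end{enumerate}
\end{prop}

\begin{proof}
 By Hironaka's theorem~\cite{Hir}, there is a composition of blowups
$\pi\colon Y'\rarrow Y$ with centers over $X$ such that $Y'$ is smooth
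and $\cI\cO_{Y'}=\cO(-D_0)$, where the support $E$ of $D_0$ has simple
normal crossings.
 There is an effective divisor $H$ supported in $E$ for which $\cO(-H)$
is $\pi$-ample.
 The sheaf $\cO(-D_0)$ is relatively globally generated, so after adding
$D_0$ to $H$ we can assume that the support of $H$ is the whole of~$E$.
 By Serre's theorem, there is $m_0\ge1$ such that
\begin{equation} \label{serre-vanishing}
 R^1\pi_*\bigl(\Omega^i_{Y'}(\log E)(-mH-G)\bigr)=0
\end{equation}
for all~$i$, all $m\ge m_0$, and all divisors $0\le G\le H$.

 Since $Y$ is smooth, we have $\pi_*\Omega_{Y'}=\Omega_Y$.
 For $n\ge1$ put
$$
 \cK_n=\pi_*\cL_{nm_0H}\subset\Omega_Y.
$$
 Property~(i) is clear.
 To prove~(iii), go from $nm_0H$ to $(n+1)m_0H$ by adding one component
of $E$ at a time, through divisors of the form $mH+G$ as above.
 By~\eqref{serre-vanishing}, the successive quotients of the resulting
filtration have the form $\pi_*(\cL_D/\cL_{D+E_1})$.
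 They are contractible over $\Omega_Y$ by Lemma~\ref{layer-lemma}.

 The coherent sheaf $\Omega_Y/\cK_n$ vanishes outside $X$, which gives
the first half of~(ii).
 For the second half, put $\cF=\cL_{D_0}$.
 The module $\bigoplus_b\pi_*(\cI^b\cF)$ is finitely generated over
$\bigoplus_b\cI^b$ \cite[3.3.2]{EGA3}.
 So there is $b_0$ such that
$\pi_*(\cI^b\cF)\subset\cI^{b-b_0}\Omega_Y$ for $b\ge b_0$.
 It remains to notice that $\cL_{nm_0H}\subset\cL_{(b+1)D_0}=\cI^b\cF$
for $n$ large relative to~$b$.
\end{proof}

 We call $\cB=\Omega_Y/\cK_1$ a \emph{coherent de~Rham algebra} of $X$
in~$Y$, for any sequence of ideals satisfying (i--iii).
 It is a sheaf of commutative DG-algebras on the finite-order thickening
of $X_{\mathrm{red}}$ with the structure sheaf~$\cB^0$.
 Replacing $(\cK_n)$ by $(\cK_{cn})$, one can place $\cK_1$ inside any
given $\cI^a\Omega_Y$.
 For a coherent DG-module $\cN$ and a closed point $x$, we denote by
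$\widehat\cN_x$ the completed stalk.

\begin{cor} \label{poincare-cor}
\textup{(a)} The hypercohomology of $\cB$ is the algebraic de~Rham
cohomology of $X$ in the sense of Hartshorne. \par
\textup{(b)} For every closed point $x\in X$, the complex
$\widehat\cK_{1,x}$ is acyclic.
 So $\widehat\cB_x$ is a resolution of the residue field of~$x$.
\end{cor}

\begin{proof}
 Over an affine open $U$, the completion of $\Omega_Y(U)$ along $X$ is
$\varprojlim_n\Omega_Y(U)/\cK_n(U)$ by~(ii).
 The kernel of its projection onto $\cB(U)$ is the limit of a tower of
surjections of acyclic complexes, by~(iii), and so is acyclic.
 Part~(a) follows by a \v Cech computation.
 Likewise, $\widehat\cK_{1,x}$ is the limit of the acyclic complexes
$\widehat\cK_{1,x}/\widehat\cK_{n,x}$.
 Together with the formal Poincar\'e lemma for $Y$, this proves~(b).
\end{proof}

\Section{$\cD$-$\Omega$ Duality for Singular Varieties}
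\label{singular-secn}

 We fix a coherent de~Rham algebra~$\cB$.
 A subindex $X$ on a derived category of sheaves or cosheaves denotes
the full subcategory of objects whose restrictions to all affine open
subsets of $Y\setminus X$ vanish.

 In the first two subsections $Y$ is affine.
 We put $A=\Omega_Y(Y)$, $I=\cI(Y)$, $K_n=\cK_n(Y)$, and $B_n=A/K_n$, and
denote by $f$ the projection $A\rarrow B=B_1$.
 By (i) and~(iii), Theorem~\ref{invariance-theorem} applies to each
projection $B_{n+1}\rarrow B_n$, with the filtrations by the images of
the ideals~$K_i$.
 Choose generators $g_1,\dotsc,g_s$ of $I$, and consider the finite
complex of flat $A^0$-modules
$$
 \check C=\Bigl(A^0\rarrow\bigoplus\nolimits_\alpha A^0[g_\alpha^{-1}]
 \rarrow\bigoplus\nolimits_{\alpha<\beta}A^0[(g_\alpha g_\beta)^{-1}]
 \rarrow\dotsb\Bigr).
$$
 Its cohomology modules are $I$-power torsion.
 For a DG-module $M$ over $A$, the product $\check C\ot_{A^0}M$ is
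a finite complex of DG-modules over~$A$.

\subsection{The co side}
 Here the idea is to lift a DG-module over $B$ to all the DG-rings $B_n$
and take the union.

\begin{prop} \label{affine-co}
 The functor $f_*\colon\sD^\co(B\Modl)\rarrow\sD^\co_X(A\Modl)$ is
an equivalence.
\end{prop}

\begin{proof}
 Let $J$ be a graded-injective DG-module over~$A$.
 Put $J_n=\Hom_A(B_n,J)$.
 By~(ii), the union $\Gamma J=\bigcup_nJ_n$ is the $I$-power torsion
submodule of~$J$.
 By~(iii), the quotients $J_{n+1}/J_n=\Hom_A(K_n/K_{n+1},J)$ are
absolutely acyclic.
 Hence
\begin{equation} \label{J1-Gamma}
 f_*f^!J=J_1\rarrow\Gamma J \quad
 \text{is an isomorphism in $\sD^\co(A\Modl)$.}
\end{equation}

 Let $Q_1$ be a graded-injective DG-module over~$B$.
 By Theorem~\ref{invariance-theorem}(b), we can successively choose
graded-injective DG-modules $Q_{n+1}$ over $B_{n+1}$ with
$\Hom_{B_{n+1}}(B_n,Q_{n+1})=Q_n$.
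 Put $J=\bigcup_nQ_n$.
 We check by Baer's criterion that $J$ is graded-injective over~$A$.
 A homogeneous map $u\colon\gh\rarrow J$ from a homogeneous ideal of $A$
lands in some $Q_m$, and therefore kills $I^a\gh$ for some~$a$.
 By the Artin--Rees lemma and~(ii), it kills $\gh\cap K_n$ for some
$n\ge m$.
 Then $u$ extends to a map $B_n\rarrow Q_n$.

 We have $f^!J=Q_1$ and $\Gamma J=J$.
 By~\eqref{J1-Gamma}, the counit $f_*f^!J\rarrow J$ is an isomorphism.
 By the triangle identity, so is the unit $Q_1\rarrow f^!f_*Q_1$.
 Thus $f_*$ is fully faithful.

 Finally, let $J$ be any graded-injective DG-module belonging to
$\sD^\co_X(A\Modl)$.
 As $A$ is flat over $A^0$, the components of $J$ are injective
$A^0$-modules.
 So $\check C\ot_{A^0}J$ is a finite coresolution of~$\Gamma J$.
 Its terms other than $J$ are sums of localizations $J[g^{-1}]$ with
$g\in I$, which are coacyclic by assumption.
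 Hence $J\simeq\Gamma J\simeq f_*f^!J$.
\end{proof}

\subsection{The contra side}
 For a DG-module $P$ over $A$, put $\widehat P=\varprojlim_nP/K_nP$.
 By~(ii), this is the $I$-adic completion in each degree.
 The $I$-adic completion of a free module over the Noetherian ring $A^0$
is flat, and has the same reductions modulo the powers of~$I$.
 Since $A$ is a finitely generated projective $A^0$-module, the same
is true for free graded $A$-modules, and therefore for projective ones.

\begin{prop} \label{affine-contra}
 The functor $f_*\colon\sD^\ctr(B\Modl)\rarrow\sD^\ctr_X(A\Modl)$ is
an equivalence.
\end{prop}

\begin{proof}
 A contraherent $\cB$-module has no nonzero cosections outside $X$, so
$f_*$ does land in $\sD^\ctr_X(A\Modl)$.
 Let $P$ be a graded-flat DG-module over~$A$.
 By~(iii), the DG-modules $K_nP/K_{n+1}P=(K_n/K_{n+1})\ot_AP$ are
absolutely acyclic.
 Hence
\begin{equation} \label{hatP-P1}
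 \widehat P\rarrow P/K_1P=f_*f^*P \quad
 \text{is an isomorphism in $\sD^\ctr(A\Modl)$.}
\end{equation}

 Let $Q_1$ be a graded-projective DG-module over~$B$.
 By Theorem~\ref{invariance-theorem}(a), we can successively choose
graded-projective DG-modules $Q_{n+1}$ over $B_{n+1}$ with
$B_n\ot_{B_{n+1}}Q_{n+1}=Q_n$.
 Put $P=\varprojlim_nQ_n$.
 Choose a surjection $L\rarrow Q_1$ from a free graded $A$-module, and
lift it to a map $L\rarrow P$.
 Put $L_n=L/K_nL$.
 The maps $L_n\rarrow Q_n$ are surjective by the nilpotent Nakayama
lemma, and hence so are the maps
$L_{n+1}\rarrow L_n\times_{Q_n}Q_{n+1}$.
 By projectivity, the maps $L_n\rarrow Q_n$ have compatible sections.
 So $P$ is a direct summand of the graded module $\widehat L$.
 It follows that $P$ is graded-flat and $P/K_nP=Q_n$.

 Thus $f^*P=Q_1$ and $\widehat P=P$.
 By~\eqref{hatP-P1}, the unit $P\rarrow f_*f^*P$ is an isomorphism.
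 By the triangle identity, so is the counit $f^*f_*Q_1\rarrow Q_1$.
 Hence $f_*$ is fully faithful.

 Finally, let $P$ be any graded-projective DG-module belonging to
$\sD^\ctr_X(A\Modl)$, and let $N$ be the cone of $P\rarrow\widehat P$.
 By~\eqref{hatP-P1}, $N$ belongs to $\sD^\ctr_X(A\Modl)$.
 The adjunction $(j_!,j^!)$ then shows that $N$ receives no nonzero
morphisms from DG-modules over $A[g^{-1}]$ with $g\in I$.

 On the other hand, $P$ and $\widehat P$ are flat over $A^0$, and have
the same tensor product with any $I$-power torsion module.
 So $\check C\ot_{A^0}P\rarrow\check C\ot_{A^0}\widehat P$ is
a quasi-isomorphism of finite complexes in the abelian category of
DG-modules.
 Hence the totalization of $\check C\ot_{A^0}N$ is absolutely acyclic,
and $N$ lies in the triangulated subcategory generated by
the DG-modules $N[g^{-1}]$ with $g\in I$.
 Therefore $N=0$ in the contraderived category, and
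$P\simeq\widehat P\simeq f_*f^*P$.
\end{proof}

\subsection{The duality theorem}
 We return to an arbitrary smooth variety~$Y$.
 The following theorem is the first main result of this paper.

\begin{thm} \label{singular-duality}
 Let $X\subsetneq Y$ be a closed subscheme of a smooth variety over
a field of characteristic zero, and let $\cB$ be a coherent de~Rham
algebra of $X$ in~$Y$.
 Then the restriction of scalars to\/ $\Omega_Y$, followed by
the functors\/ $\Phi$ and\/ $\Psi$ of Theorem~\ref{smooth-duality},
induces triangulated equivalences \par
\textup{(a)} $\sD^\co(\cB\Qcoh)\simeq\sD_X(\Qcohr\cD_Y)$; \par
\textup{(b)} $\sD^\ctr(\cB\Ctrh)\simeq\sD_X(\cD_Y\Ctrh)$; \par
\textup{(c)} $\sD^\abs(\cB\Coh)\simeq\sD^\bb_X(\Cohr\cD_Y)$. \par
\noindent
 Moreover, the categories in~\textup{(a)} are equivalent to
the categories in~\textup{(b)}.
\end{thm}

\begin{proof}
 By Propositions~\ref{affine-co}--\ref{affine-contra} and
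Lemma~\ref{locality-lemma}, the restriction of scalars gives
equivalences $\sD^\co(\cB\Qcoh)\simeq\sD^\co_X(\Omega_Y\Qcoh)$ and
$\sD^\ctr(\cB\Ctrh)\simeq\sD^\ctr_X(\Omega_Y\Ctrh)$.
 The equivalences of Theorem~\ref{smooth-duality} commute with
the restrictions to open subsets, so they respect the subindex~$X$.
 This proves (a) and~(b).

 The functor in~(c) is fully faithful by~(a) and the paragraph preceding
Lemma~\ref{coherent-lemma}.
 Its target is generated by the coherent $\cD_Y$-modules supported
on~$X$.
 By Lemma~\ref{coherent-lemma}, each of these has the form $\Phi(\cN)$
for a coherent DG-module $\cN$ supported on~$X$.
 By (i) and~(ii), a power of $\cK_1$ kills~$\cN$.
 So $\cN$ is a finite extension of coherent DG-modules over $\cB$, and
(c) follows.

 For the last assertion, identify left and right $\cD_Y$-modules using
the canonical bundle.
 The na\"\i ve co-contra correspondence of~\cite[Section~5.10]{PD} is
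an equivalence $\sD(\cD_Y\Qcoh)\simeq\sD(\cD_Y\Ctrh)$ which transforms
$j_*$ into~$j_!$ for the immersions of affine open subsets.
 So it identifies the thick subcategories $\sL$ generated on the two
sides by the direct images from affine open subsets of $Y\setminus X$.
 By adjunction, $\sD_X(\cD_Y\Qcoh)$ is the left orthogonal to $\sL$, and
$\sD_X(\cD_Y\Ctrh)$ is the right orthogonal to~$\sL$.
 The \v Cech complexes of a finite affine covering of $Y\setminus X$
provide morphisms $\cM\rarrow\cM'$ and $\gP'\rarrow\gP$, with
$\cM',\gP'\in\sL$, which are isomorphisms outside~$X$.
 Hence both orthogonals are equivalent to the Verdier quotient by~$\sL$.
\end{proof}

\begin{rem}
 The hypothesis on the base cannot be dropped.
 Let $X$ be the origin in $Y=\Spec k[t]$, and let $\cB$ be any coherent
quotient of $\Omega_Y$ supported on~$X$.
 If $k$ has characteristic~$p$, then some central element $z=t^{p^m}$
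kills $\cB$, and so acts by zero on every object in the image of~$\Phi$.
 It does not act by zero on $\cD_Y/z^2\cD_Y$.
 The same argument, with $z=t^m$, applies to the relative forms of $Y$
over itself in any characteristic.
\end{rem}

\Section{K\"ahler Differential Forms} \label{kaehler-secn}

 In this section $k$~is algebraically closed.
 We use $\cB$ as a standard with which any other coherent quotient of
$\Omega_Y$ can be compared.

\begin{lem} \label{stalks-lemma}
 Let $Y$ be affine and $\cN$ be a coherent DG-module over\/~$\Omega_Y$.
 If $\widehat\cN_x$ is acyclic for every closed point $x\in Y$, then
$\cN$ is absolutely acyclic.
\end{lem}

\begin{proof}
 Put $D=\cD_Y(Y)$ and $O=\cO(Y)$.
 By Theorem~\ref{smooth-duality} and the full faithfulness of
$\sD^\abs(\Omega_Y\Coh)\rarrow\sD^\co(\Omega_Y\Qcoh)$, it suffices to
show that $M=\cN(Y)\ot_OD$ is acyclic.
 This is a perfect complex of right $D$-modules with induced terms.
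 Since $\widehat\cO_x$ is flat over $O$, we have
$M\ot^{\mathbb L}_D\widehat\cO_x=\widehat\cN_x=0$ in the derived
category.

 Put $M'=\mathbb R\Hom_{D^{\mathrm{op}}}(M,D)$.
 The Taylor expansion identifies the left $D$-module $\widehat\cO_x$
with $\Hom_k(k(x)\ot_OD,\,k)$.
 Hence
$$
 0=\mathbb R\Hom_D(M',\widehat\cO_x)=
 \Hom_k\bigl(k(x)\ot_O^{\mathbb L}M',\,k\bigr),
$$
so all the derived fibers of $M'$ at closed points vanish.

 Suppose that $M'\ne0$.
 Shrinking $Y$, we can assume that the support $S$ of its cohomology is
nonempty, smooth, and irreducible.
 By Kashiwara's theorem~\cite[Section~1.6]{HTT}, the derived restriction
of $M'$ to $S$ has $\cD_S$-coherent cohomology with the support~$S$.
 Apply generic freeness to the associated graded modules of good
filtrations.
 After shrinking $S$, these cohomology modules become free over $\cO_S$,
and they are not all zero.
 Then the derived fibers at the points of $S$ do not vanish, which is
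a contradiction.
\end{proof}

 Let $\cC=\Omega_Y/\cK$ be the quotient by a coherent DG-ideal, with
the support of $\cC$ equal to~$X$.
 The main example is the algebra of K\"ahler forms $\Omega_X$, for which
$\cK=\cI\Omega_Y+d\cI\wedge\Omega_Y$.
 Following~\cite[Section~7.2]{BD}, call a quasi-coherent DG-module $\cN$
over $\cC$ \emph{$\cD$-acyclic} if the complex $\cN\ot_{\cO_Y}\cD_Y$ is
acyclic.

\begin{thm} \label{kaehler-theorem}
 The following conditions are equivalent:
\begin{enumerate}
\item the functor $\cN\longmapsto\cN\ot_{\cO_Y}\cD_Y$ identifies\/
$\sD_X(\Qcohr\cD_Y)$ with the quotient of the homotopy category of
quasi-coherent DG-modules over $\cC$ by the $\cD$-acyclic ones;
\item for every closed point $x\in X$, the complex $\widehat\cC_x$ is
a resolution of~$k$.
\end{enumerate}
\end{thm}

\begin{proof}
 Coacyclic DG-modules are $\cD$-acyclic.
 So, by Theorem~\ref{smooth-duality}, condition~(1) says that
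the restriction of scalars
$\sD^\co(\cC\Qcoh)\rarrow\sD^\co_X(\Omega_Y\Qcoh)$ is a Verdier quotient
functor.
 The coderived categories over $\cC$ and $\Omega_Y$ are the homotopy
categories of graded-injective DG-modules~\cite[Section~7.6]{PD}.
 Hence this functor has a right adjoint, taking a graded-injective $\cJ$
to the annihilator $\cJ_\cK$ of~$\cK$.
 A triangulated functor with a right adjoint is a Verdier quotient if and
only if the counit is an isomorphism.
 Thus (1) means that $\cJ/\cJ_\cK$ is coacyclic for all
graded-injective $\cJ$ in $\sD^\co_X(\Omega_Y\Qcoh)$.
 Condition~(2) means that $\widehat\cK_x$ is acyclic for all closed
points $x\in X$.

 (1)\,$\Longrightarrow$\,(2).
 Let $\cJ$ be the continuous $k$-dual of $\widehat\Omega_{Y,x}$, placed
at~$x$.
 It is graded-injective, and $\cJ/\cJ_\cK$ is the continuous dual
of~$\widehat\cK_x$.
 Being coacyclic, this complex is acyclic.
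 So is its dual~$\widehat\cK_x$.

 (2)\,$\Longrightarrow$\,(1).
 Coacyclicity is local by the \v Cech coresolution.
 On a Noetherian scheme, graded-injectivity is preserved by
restriction to open subsets~\cite[Appendix~A]{EP}.
 So we can assume that $Y$ is affine.
 Choose a coherent de~Rham algebra with $\cK_1\subset\cK$.
 By Proposition~\ref{affine-co}, the DG-module $\cJ/\cJ_{\cK_1}$ is
coacyclic.
 By (2) and Corollary~\ref{poincare-cor}(b), all the completed stalks of
$\cK/\cK_1$ are acyclic.
 By Lemma~\ref{stalks-lemma}, $\cK/\cK_1$ is absolutely acyclic.
 Hence so is $\cJ_{\cK_1}/\cJ_\cK=\Hom_{\Omega_Y}(\cK/\cK_1,\cJ)$, and
$\cJ/\cJ_\cK$ is coacyclic.
\end{proof}

\begin{rem}
 Let $X$ be a complex variety with isolated hypersurface singularities.
 Then the formal and holomorphic Poincar\'e lemmas are
equivalent~\cite[\S3]{Br}, and they hold exactly when the singularities
are quasi-homogeneous~\cite{KS}.
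 So this is also the criterion for duality with K\"ahler forms.
 In particular, for Reiffen's curve $x^4+y^5+xy^4=0$ \cite{Rei},
Theorem~\ref{singular-duality}(a) is false with $\Omega_X$ in place
of~$\cB$.
\end{rem}

\Section{$\cD$-$\Omega$ Duality for the De~Rham--Witt Complex}
\label{witt-secn}

 Let $p$ be a prime, $R$ a commutative ring in which $p$ is nilpotent,
and $n\ge2$ an integer.
 (For $n=1$ the de~Rham--Witt complex is the de~Rham complex.)
 Put $\Lambda=W_n(R)$, and let $\ga\subset\Lambda$ be the kernel of
$\Lambda\rarrow R$.
 Both $p$ and $\ga$ are nilpotent in~$\Lambda$.

\subsection{The fractional part}
 Let $S$ be an \'etale algebra over $S_0=R[t_1,\dotsc,t_m]$, and let
$B=W_n\Omega_{S/R}$.
 This is a graded commutative DG-algebra over $\Lambda$, and a quotient
of $\Omega_{W_n(S)/\Lambda}$.
 Denote by $\gb$ the kernel of $B\rarrow W_1\Omega_{S/R}=\Omega_{S/R}$,
and by $VB$ the image of the Verschiebung
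$V\colon W_{n-1}\Omega_{S/R}\rarrow B$.
 We need the following results of Langer and Zink~\cite{LZ}.

 Firstly, one has $V(x\cdot Fy)=V(x)y$, \ $FV=p$, and $FdV=d$.
 So $VB$ is a graded ideal containing $\ga B$, and one has
$V(x)V(y)=pV(xy)$ and $V(dx)=V(1)\,dV(x)$.

 Secondly, $W_n(S)$ is \'etale over $W_n(S_0)$, with
$W_n(S)\ot_{W_n(S_0)}S_0=S$, and
\begin{equation} \label{etale-base-change}
 B=W_n(S)\ot_{W_n(S_0)}W_n\Omega_{S_0/R}
\end{equation}
\cite[Proposition~1.7 and Appendix]{LZ}.

 Thirdly, let $S=S_0$.
 Then every element of $B$ is uniquely a finite sum of \emph{basic Witt
differentials} $e(\xi,\kappa,I_0,\dotsc,I_l)$, of degrees $l\le m$
\cite[Section~2.2, Propositions~2.5, 2.6 and~2.17, and
Section~3.3]{LZ}.
 Here $\xi$ is a Witt vector, $\kappa\in\mathbb Z[1/p]_{\ge0}^m$ is
a weight, and the sets $I_i$ form a partition of the support
of~$\kappa$, with $I_0$ allowed to be empty.
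 The differentials of integral weight span a copy $A_0$ of
$\Omega_{\Lambda[t_1,\dotsc,t_m]/\Lambda}$, embedded by
$t_i\mapsto[t_i]$.
 Those of nonintegral weight with $I_0\ne\varnothing$ span
a $\Lambda$-submodule $N\subset VB$.
 The differential $d$ maps $N$ isomorphically onto the span of
the remaining ones.
 Thus
\begin{equation} \label{LZ-decomposition}
 B=A_0\oplus N\oplus dN, \qquad \gb=\ga A_0\oplus N\oplus dN.
\end{equation}
 The operator $V$ takes a basic differential~$e$ of weight~$\kappa$ to
one of weight $\kappa/p$ with the same partition.
 If $\kappa/p$ is integral, then $Ve\in\ga A_0$.
 If it is not, then either $I_0\ne\varnothing$ and $Ve\in N$, or
$I_0=\varnothing$ and $e$ is exact, so that $Ve\in V(1)B$.
 Consequently,
\begin{equation} \label{N-versus-V}
 N\subset VB\subset N+\ga B.
\end{equation}

 The ideal $\gb$ is nilpotent.
 For $S=S_0$ this holds because $\gb\subset VB+B^{>0}$, and the general
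case follows from~\eqref{etale-base-change}.

 The acyclicity of the fractional part $N\oplus dN$ underlies
the comparison theorems of~\cite{Ill,LZ}, and the idea of removing it
from a connection form by gauge transformations comes from
Bloch~\cite{Bl}.
 The obvious contracting homotopy is not linear over~$A_0$.
 It becomes linear after passing to the associated graded
for~$\ga$.

\begin{lem} \label{witt-lemma}
 Put $G_j=\ga^jB/\ga^{j+1}B$.  Then \par
\textup{(a)} the natural map\/
$(\ga^j/\ga^{j+1})\ot_R\Omega_{S/R}\rarrow G_j/\gb G_j$ is
an isomorphism; \par
\textup{(b)} the DG-module\/ $\gb G_j$ over $B$ is contractible.
\end{lem}

\begin{proof}
 By~\eqref{etale-base-change}, the extension of scalars from
$W_n\Omega_{S_0/R}$ to $B$ is an exact DG-functor, and it takes
the objects in the lemma for $S_0$ to those for~$S$.
 So we can assume that $S=S_0$.

 Put $N_j=\ga^jN/\ga^{j+1}N$.
 By~\eqref{LZ-decomposition}, we have
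$G_j=\ga^jA_0/\ga^{j+1}A_0\oplus N_j\oplus dN_j$ and
$\gb G_j=N_j\oplus dN_j$, with $d$ injective on~$N_j$.
 As $A_0$ is flat over $\Lambda$, this proves~(a).

 By~\eqref{N-versus-V}, the subgroup $N_j$ is the image of the graded
ideal $\ga^j\cdot VB$.
 So it is a graded $B$-submodule of~$G_j$.
 Put $h(x+dy)=y$ for $x,y\in N_j$.
 Then $dh+hd$ is the identity.
 For homogeneous $b\in B$ we have
$b\,dy=(-1)^{|b|}\bigl(d(by)-db\cdot y\bigr)$, where both $by$ and
$db\cdot y$ lie in~$N_j$.
 Hence $h(b\,dy)=(-1)^{|b|}by$, and $h$ is $B$-linear.
\end{proof}

\subsection{The affine case}
 The next proposition holds for all primes and all rings $R$ as above.
 The map $\varphi$ need not be related to the coordinates.

\begin{prop} \label{witt-affine}
 Let $\tS$ be a smooth\/ $\Lambda$-algebra with $\tS/\ga\tS=S$, and let
$\varphi\colon\tS\rarrow W_n(S)$ be any morphism of\/ $\Lambda$-algebras
commuting with the projections to~$S$.
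 Then the induced morphism $f\colon A=\Omega_{\tS/\Lambda}\rarrow B$
satisfies the assumptions of Theorem~\ref{invariance-theorem} for
suitable filtrations.
\end{prop}

\begin{proof}
 Choose $c\ge2$ with $\gb^c=0$, and put
$$
 F^iA=\ga^{\lceil i/c\rceil}A, \qquad
 F^iB=\sum\nolimits_{jc+l\ge i}\ga^j\gb^l.
$$
 These are finite multiplicative filtrations by DG-ideals, preserved
by~$f$.
 For $0\le l<c$ we have $F^{jc+l}B=\ga^j\gb^l+\ga^{j+1}B$, and so
$\gr^{jc+l}B=\gb^lG_j/\gb^{l+1}G_j$.

 For $l=0$, the map $\gr^{jc}f$ is the isomorphism of
Lemma~\ref{witt-lemma}(a), since $A$ is flat over~$\Lambda$.
 For $0<l<c$ we have $\gr^{jc+l}A=0$.
 A $B$-linear contracting homotopy of $\gb G_j$ preserves the submodules
$\gb^lG_j=\gb^{l-1}\cdot\gb G_j$.
 So $\gr^{jc+l}B$ is contractible by Lemma~\ref{witt-lemma}(b).
\end{proof}

\subsection{The Koszul bimodule} \label{bimodule-subsecn}
 Let $X$ be a separated smooth scheme of finite type over $R$, and $\tX$
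a smooth lifting of $X$ over~$\Lambda$.
 Put $r=1$ if $p$ is odd, and $r=2$ if $p=2$.
 We fix a morphism of $\Lambda$-schemes
\begin{equation} \label{phi-r}
 W_r(X)\rarrow\tX
 \quad\text{extending the closed immersion $X\rarrow\tX$.}
\end{equation}
 For odd~$p$ this is no additional datum.
 For $p=2$ its existence is a hypothesis, which holds by smoothness
whenever $X$ is affine.

 Let $U\subset X$ be an affine open subset and
$\widetilde U\subset\tX$ the corresponding one.
 By smoothness, \eqref{phi-r}~lifts over $U$ to a morphism of
$\Lambda$-algebras $\varphi\colon\cO(\widetilde U)\rarrow W_n(\cO(U))$.
 For a quasi-coherent left $\cD_{\tX}$-module $\cM$, let
$$
 \DR_\varphi(\cM)=W_n\Omega_{U/R}\ot_\varphi\cM
$$
be the extension of scalars of the de~Rham complex of~$\cM$.
 We glue these DG-modules by Taylor series, as one does for
crystals~\cite{Et,LZ}.
 The convergence will come from the divided powers and not from~$\cM$;
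compare~\cite{Dodd}.

 Two choices $\varphi$ and $\psi$ are congruent modulo the image
of~$V^r$.
 For the canonical divided powers on this ideal, and for $a_i\ge1$ with
the sum~$a$, one has
$$
 \prod\nolimits_i\gamma_{a_i}(V^rx_i)=
 \frac{p^{r(a-1)}}{\prod_ia_i!}\,
 V^r\Bigl(\prod\nolimits_ix_i^{a_i}\Bigr).
$$
 The $p$-adic valuation of the coefficient is at least
$r(a-1)-a/(p-1)$, which tends to infinity by the choice of~$r$.
 So the ideal is PD-nilpotent, and the pair $(\varphi,\psi)$ factors
through a finite-order divided power neighborhood of the diagonal
of~$\tX$.
 The PD-stratification of $\cM$ \cite[Theorem~4.8]{BO} therefore gives
an isomorphism of graded $W_n\Omega_{U/R}$-modules
$\tau\colon\DR_\psi(\cM)\rarrow\DR_\varphi(\cM)$.
 These isomorphisms are functorial in $\cM$ and satisfy the cocycle
condition.

 In \'etale coordinates $t_i$ on $\tX$, with
$\epsilon_i=\psi(t_i)-\varphi(t_i)$, we have
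$\tau(1\ot y)=\sum_\alpha\gamma_\alpha(\epsilon)\ot\partial^\alpha y$.
 This is a finite sum over multi-indices.
 Since $d\gamma_a(x)=\gamma_{a-1}(x)\,dx$ in the de~Rham--Witt complex,
$$
 d\,\tau(1\ot y)=\sum\nolimits_{i,\alpha}\gamma_\alpha(\epsilon)
 \bigl(d\epsilon_i+d\varphi(t_i)\bigr)\ot\partial^\alpha\partial_iy
 =\tau\Bigl(\sum\nolimits_id\psi(t_i)\ot\partial_iy\Bigr).
$$
 So $\tau$ commutes with the differentials, and the DG-modules
$\DR_\varphi(\cM)$ glue to a quasi-coherent DG-module $\DR(\cM)$ over
$W_n\Omega_{X/R}$.

 By functoriality, $\cE=\DR(\cD_{\tX})$ is a DG-bimodule over
$W_n\Omega_{X/R}$ and~$\cD_{\tX}$.
 Denote by $\Phi_W$ and $\Psi_W$ the functors~\eqref{Phi-Psi} for this
bimodule.
 Over any affine open $U$ with a chosen~$\varphi$, they are
the restriction of scalars along
$\Omega_{\widetilde U/\Lambda}\rarrow W_n\Omega_{U/R}$ followed by
the functors $\Phi$ and $\Psi$ for~$\widetilde U$.
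 In particular, they preserve quasi-coherence and contraherence.

\subsection{The duality theorem}
 Recall that $R$ is called \emph{$F$-finite} if the Frobenius
endomorphism of $R/pR$ is finite.
 The following theorem is our second main result.

\begin{thm} \label{witt-duality}
 Let $R$ be a Noetherian $F$-finite ring in which $p$ is nilpotent, let
$X$ be a separated smooth scheme of finite type over $R$, and let $\tX$
be a smooth lifting of $X$ over $W_n(R)$.
 If $p=2$, assume given a morphism~\eqref{phi-r}.
 Then the functors\/ $\Phi_W$ and\/ $\Psi_W$ induce triangulated
equivalences \par
\textup{(a)} $\sD^\co(W_n\Omega_{X/R}\Qcoh)\simeq
\sD^\co(\Qcohr\cD_{\tX})$; \par
\textup{(b)} $\sD^\ctr(W_n\Omega_{X/R}\Ctrh)\simeq
\sD^\ctr(\cD_{\tX}\Ctrh)$; \par
\textup{(c)} $\sD^\abs(W_n\Omega_{X/R}\Coh)\simeq
\sD^\bb(\Cohr\cD_{\tX})$.
\end{thm}

\begin{proof}
 First we check that the DG-rings in Proposition~\ref{witt-affine} are
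now admissible.
 The ring $\Lambda$ is Noetherian~\cite[Appendix]{LZ}, and has finite
Krull dimension~\cite{Kunz}.
 So the same holds for~$\tS$.
 The successive quotients of the $V$-filtration on $W_n(S)$ are copies
of $S$, on which $\tS$ acts, modulo~$p$, through powers of
the Frobenius.
 Hence $W_n(S)$ is finite over $\tS$, and $B$ is finite over $W_n(S)$.

 Cover $X$ by affine open subsets with \'etale coordinates.
 Over each of their intersections, $\Phi_W$ and $\Psi_W$ are equivalences
by Proposition~\ref{witt-affine}, Corollary~\ref{invariance-cor}, and
Theorem~\ref{smooth-duality}.
 Parts (a) and~(b) follow by Lemma~\ref{locality-lemma}.

 The functor in~(c) is fully faithful by~(a).
 By Lemma~\ref{coherent-lemma}, its target is generated by the objects
$\Phi(\cN)$ with $\cN$ a coherent DG-module over $\Omega_{\tX/\Lambda}$.
 Filtering by the powers of $\ga$, we can assume that $\cN$ is
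a DG-module over $\Omega_{X/R}$, and hence over $W_n\Omega_{X/R}$.
 The isomorphisms $\tau$ reduce to the identity over $\Omega_{X/R}$.
 Therefore $\Phi(\cN)=\Phi_W(\cN)$.
\end{proof}

 Since Theorem~\ref{invariance-theorem} lifts DG-modules up to
isomorphism, we also obtain an underived statement.
 Over a perfect field and for quasi-nilpotent connections, it corresponds
to Bloch's theorem~\cite{Bl}.

\begin{cor} \label{bloch-cor}
 In the setting of Section~\ref{bimodule-subsecn}, with no finiteness
assumption on $R$, the functor\/ $\DR$ is an equivalence between
the finite locally free $\cO_{\tX}$-modules with an integrable
connection over\/ $\Lambda$ and the finite locally free
$W_n\cO_X$-modules with an integrable de~Rham--Witt connection.
\end{cor}

\begin{proof}
 Both sides are Zariski stacks, so we can assume that we are in
the situation of Proposition~\ref{witt-affine}.
 An integrable connection on a projective $B^0$-module $M$ is the same as
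a DG-module structure on $B\ot_{B^0}M$, and likewise over~$A$.
 The complexes of morphisms between such DG-modules sit in nonnegative
degrees, so their $H^0$ consists of the horizontal maps.
 Thus Theorem~\ref{invariance-theorem}(a) gives full faithfulness.

 The same theorem gives a graded-projective DG-module $P$ with
$B\ot_AP\simeq B\ot_{B^0}M$.
 As a graded module, $P=A\ot_{A^0}P_0$ for a projective graded
$A^0$-module~$P_0$.
 Since $S\ot_{A^0}P_0\simeq S\ot_{B^0}M$, the nilpotent Nakayama lemma
shows that $P_0$ is finitely generated and concentrated in degree zero.
\end{proof}

\end{document}
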